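\documentclass[a4paper,12pt]{amsart}
\title[The Hodge-DR formula without localisation]{The Hodge-double-ramification formula without localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\logDRL}{\mathsf{LogDRL}}
\newcommand{\PIC}{\mathfrak{Pic}}
\newcommand{\Chow}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}


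\begin{document}

\begin{abstract}
Chiodo and Holmes expressed the powers of the tautological class on the double ramification cycle through Chern classes of $r$th roots, by reduction to a virtual localisation computation. We prove their formula without Gromov--Witten theory. Gluing a rational curve at many points turns the formula for an arbitrary power into the formula for the double ramification cycle itself, in higher genus. The latter is Pixton's formula on the Picard stack, and we deduce it from an Euler class computation on a blowup and a congruence modulo large primes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\pi\colon C\to S$ be a family of prestable curves of genus $g$, and let $\ca L$ be a line bundle on $C$ of degree $0$ on the fibres. One would like to know the class of the locus in $S$ over which $\ca L$ is trivial. The virtual version of this class is the \emph{double ramification cycle} $\DR(\ca L)\in\Chow^g(S)$. Along the locus the trivialising sections span a line, and we write $\eta$ for the first Chern class of its dual.

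Suppose first that all fibres are irreducible. Then $\ca L$ is trivial on a fibre as soon as it has a non-zero section there, and the Thom--Porteous formula gives
\[
\DR(\ca L)\cdot\eta^u=c_{g+u}(-R\pi_*\ca L).
\]
On a reducible curve a section may vanish on some components and not on others, and this formula acquires error terms.

\subsection{Extracting roots}
Janda, Pandharipande, Pixton and Zvonkine \cite{JPPZ1} discovered that such errors can be removed by passing to $r$th roots of $\ca L$ and then setting $r=0$. The purpose of this paper is to give a simpler proof of the general form of this principle, due to Chiodo and Holmes.

\begin{mainthm}[{\cite[Main Theorem 1]{CH}}]
Let $S$ be an algebraic stack over a field of characteristic $0$, and let $C/S$ and $\ca L$ be as above. Write $\epsilon\colon S^{1/r}\to S$ for the stack of twisted $r$th roots of $\ca L$, and $\ca L^{1/r}$ for the universal root. For every $u\ge0$ the class $r^{u+1}\epsilon_*c_{g+u}(-R\pi_*\ca L^{1/r})$ is eventually polynomial in $r$, and
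\[
\DR(\ca L)\cdot\eta^u=\big[r^{u+1}\epsilon_*c_{g+u}(-R\pi_*\ca L^{1/r})\big]_{r=0}.
\]
\end{mainthm}

\subsection{Earlier proofs}
For $u=0$ this is equivalent to Pixton's formula. It was proved in \cite{JPPZ1} for $\ca L=\ca O(\sum a_ix_i)$ and in \cite{JPPZ2} on spaces of stable maps, both times by virtual localisation for relative orbifold maps. The case of arbitrary $\ca L$ was deduced in \cite{BHPSS}, by reducing to maps to projective space and comparing logarithmic and rubber virtual classes. The statement for $u>0$ was conjectured in \cite{CGHMS} for twisted powers of the canonical bundle, and proved there for $\ca O(\sum a_ix_i)$. The proof in \cite{CH} repeats the reduction of \cite{BHPSS} and concludes with a further localisation formula of Fan, Wu and You \cite{FWY}.

A second line of work replaces $\ca L$, over a blowup $\rho\colon\wt S\to S$, by a quasi-stable twist $\wt{\ca L}$ for which Thom--Porteous has no error terms \cite{Dud,HKP,AP21}. Chiodo and Holmes observed that the same holds for the roots of $\wt{\ca L}$, and so obtained a new proof of the logarithmic formula of \cite{HMPPS}. The resulting formulae involve $\wt{\ca L}$ in place of $\ca L$.

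\subsection{Gluing and twisting}
Our proof rests on two identities, which we have not found in the literature.

The first eliminates $u$. Choose many points $x_1,\dots,x_n$ on $C$ and glue a single rational curve to $C$ at all of them. The ways of extending $\ca L$ to a bundle $\ca L'$ on the new curve are compactified by $q\colon\bb P(\bigoplus x_i^*\ca L)\to S$. Applying $q_*(c_1(\ca O(1))^u\cdot{-})$ to each side of the Main Theorem for $(\ca L',0)$ gives the corresponding side for $(\ca L,u)$, even before setting $r=0$ (Proposition \ref{prop:glue}).

The second settles the case $u=0$. We show that $\rho_*$ takes Pixton's class for $\wt{\ca L}$ to Pixton's class for $\ca L$, in every degree (Proposition \ref{prop:twist}). The reason is that the difference of the two graph sums is divisible by $r$ whenever $r$ is a large prime. It then remains to apply to $\wt{\ca L}$ the Thom--Porteous argument of \cite{CH}, which we reproduce in a few lines.

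Apart from foundations, we import three results: the Riemann--Roch formula for roots \cite{Ch2,JPPZ2}, Pixton's polynomiality of sums over weightings \cite{JPPZ1}, and the existence and uniqueness of quasi-stable divisors on metric graphs \cite{AP20,AP21}. The first two are also inputs to the earlier proofs. We use no rubber maps, no virtual localisation, no comparison of virtual classes, and no previously known case of the Main Theorem.

\subsection{Applications}
Taking $\ca L=\omega_{\log}^{\otimes k}(-\sum a_ix_i)$ gives the Hodge-DR conjecture of \cite{CGHMS}. With Proposition \ref{prop:pixton}, the case $u=0$ gives Pixton's formula on the Picard stack \cite{BHPSS}. The polynomiality assertion for $u>0$ gives the vanishing of Pixton's class in degrees above $g$ \cite{CJ,BHPSS}. These results therefore also have proofs without localisation.

\section{Definitions and detailed statements}

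\subsection{Conventions}
As in the proof in \cite{CH}, the ground field has characteristic $0$. We write $\Chow^*$ for the rational operational Chow ring, with separated schemes of finite type as test objects. On a smooth stack a cycle defines an operational class, compatibly with pullback, Chern classes and proper pushforward; see \cite[\S2]{BHPSS} and \cite[Appendix C]{BS}.

A sequence of classes indexed by $r$ is \emph{eventually polynomial} if on each test scheme it agrees with a polynomial for large $r$. We write $[\ \ ]_{r=0}$ for the constant term.

Let $\PIC_{g,n}$ be the smooth stack of $n$-marked prestable curves of genus $g$ with a line bundle of total degree $0$, and put $\PIC_g=\PIC_{g,0}$. We pass to open substacks of finite type without comment. The \emph{boundary} of a family, in the base or in the total space, is the locus of singular fibres. A dual graph $\Gamma$ always carries the genera $g(v)$ and the degrees $\delta(v)$ of the line bundle, and $j_\Gamma$ denotes the gluing map of its stratum.

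\subsection{Roots and weightings}
Take $r$th roots of all local branches of the boundary, on the stack of prestable curves and on its universal curve. By base change, any family $C/S$ gives an $r$-twisted curve $\ca C\to S[r]$. The stack $S^{1/r}$ parametrises $r$th roots of $\ca L$ on $\ca C$. The map $\epsilon\colon S^{1/r}\to S$ is proper, flat and quasi-finite of degree $r^{2g-1}$. Put
\[
\Omega_r^d(\ca L)=r^{d-g+1}\epsilon_*c_d(-R\pi_*\ca L^{1/r})\in\Chow^d(S).
\]

A \emph{weighting} of $(\Gamma,\delta)$ is a function $w$ from the half-edges to $\{0,\dots,r-1\}$ such that, modulo $r$,
\[
w(h)+w(h')\equiv0\ \text{ for each edge }\{h,h'\},\qquad
\sum_{h\text{ at }v}w(h)\equiv\delta(v)\ \text{ for each vertex }v.
\]
A root determines a weighting: its local sections vanish on the branch $h$ to order $w(h)$ modulo $r$. Each of the $r^{h^1(\Gamma)}$ weightings accounts for degree $r^{2g-1-h^1(\Gamma)}$ in the fibre of $\epsilon$. For these facts see \cite{Ch1} and \cite[\S1]{JPPZ2}.

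\begin{lemma}[Pixton]\label{lem:weights}
Let $G$ be a graph, $\delta\colon V(G)\to\bb Z$ a function, and $f$ an integer polynomial in the variables $w(h)$.
\begin{enumerate}
\item If $G$ is connected and $\sum\delta(v)=0$, then $r^{-h^1(G)}\sum_wf(w)$ is a polynomial in $r$ for large $r$.
\item For any $G$ and $\delta$, and any prime $r>\deg f+1$, the integer $\sum_wf(w)$ is divisible by $r^{h^1(G)}$.
\end{enumerate}
\end{lemma}

Part (1) is \cite[Proposition $3''$]{JPPZ1}. Part (2) comes from its proof; since we need the uniformity in $\delta$, we prove it in \S\ref{sec:weights}. We write $\langle f(w)\rangle$ for the constant term of the polynomial in (1).

\subsection{Logarithmic background}\label{sec:PP}
A dual graph $\Gamma$ has a cone of metrics $\sigma_\Gamma=\bb R_{\ge0}^{E(\Gamma)}$, with coordinates $\ell_e$. For $I\subseteq E(\Gamma)$ let $\Gamma_I$ be obtained by contracting the edges outside $I$, so that $\sigma_{\Gamma_I}$ is a face of $\sigma_\Gamma$. A \emph{piecewise polynomial} is a collection of polynomials on the cones $\sigma_\Gamma$, compatible with faces and isomorphisms.

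There is a ring homomorphism $\Phi$ from piecewise polynomials to $\Chow^*(\PIC_{g,n})$, under which $\ell_e$ stands for the branch of the boundary where the node $e$ persists. Explicitly, each monomial $\prod\ell_e^{a_e}$ on $\sigma_\Gamma$ with all $a_e\ge1$ contributes
\begin{equation}\label{eq:Phi}
\frac1{|\Aut\Gamma|}\,j_{\Gamma*}\prod_{e=\{h,h'\}}(-\psi_h-\psi_{h'})^{a_e-1}.
\end{equation}

Compatible unimodular subdivisions of the cones define a proper birational map $\rho\colon\wt S\to\PIC_{g,n}$ with $\wt S$ smooth. Locally it is the base change of a toric modification of $\bb A^{E(\Gamma)}$, along the smoothing parameters of the nodes. The map $\Phi$ is defined in the same way on $\wt S$, and commutes with pullback along logarithmic maps.

We have $\rho_*\Phi(f)=\Phi(\rho_*f)$, where on each cone $\rho_*f$ is the torus-equivariant pushforward to $\bb A^{E(\Gamma)}$. Indeed, $\Phi$ and restriction to a cone are both flat pullbacks from the Artin fan, whose Chow ring is the ring of piecewise polynomials; see \cite{Bri,MPS,PRSS}. We need only the formal properties of this operation:
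\begin{itemize}
\item[(P1)] it preserves degrees, fixes $1$, and is linear over polynomials in the $\ell_e$;
\item[(P2)] it commutes with restriction to faces of $\sigma_\Gamma$;
\item[(P3)] it takes a power of an integral piecewise linear function to a polynomial with integer coefficients.
\end{itemize}

Finally, a \emph{piecewise linear function} $\beta$ on a family of curves is a compatible system of functions on its metric dual graphs, with integer slopes along the edges. It defines a line bundle $\ca O(\beta)$, which for a generically smooth family is that of the vertical divisor with multiplicity $\beta(v)$ along the component $v$. The degree of $\ca O(\beta)$ on $v$ is the sum $(\dv\beta)(v)$ of the outgoing slopes at $v$.

\subsection{The double ramification cycle}
Let $p\colon\logDRL\to\PIC_g$ be the universal logarithmic double ramification locus \cite{MW,BHPSS,CGHMS}. It classifies isomorphisms $\ca L\cong\ca O(\beta)\otimes\pi^*\ca H^\vee$. Here $\ca H$ is a line bundle on the base, and $\beta$ is a piecewise linear function with minimum $0$, whose values are totally ordered and satisfy a divisibility condition. The canonical section of $\ca O(\beta)$ vanishes exactly where $\beta>0$, and gives a map $\pi^*\ca H^\vee\to\ca L$. We use two features of the construction.
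\begin{itemize}
\item[(D1)] The map $p$ is proper. Smooth curves are dense in $\logDRL$, and over them $p$ is the inclusion of the smooth substack of codimension $g$ where $\ca L$ is a pullback from the base.
\item[(D2)] At a geometric point in the image of $p$, the pullback of $\ca L$ to the normalisation of $C$ is given by a divisor supported over the nodes. Moreover $\ca L$ has a non-zero section whose zero set is a union of irreducible components of $C$.
\end{itemize}
Put $\eta=c_1(\ca H)$. The class written $\DR(\ca L)\cdot\eta^u$ in the introduction is
\[
\DR(\ca L)[u]=p_*(\eta^u\cap[\logDRL])
\]
on $\PIC_g$, and is defined by pullback for any other family. In particular $\DR(\ca L)=[\bar e]$, where $\bar e$ is the image of $p$. On the open substack of bundles of multidegree zero, $\bar e$ is just the locus where $\ca L$ is a pullback from the base, because the multidegree zero Jacobian is separated.

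The Main Theorem now reads as follows.

\begin{theorem}\label{thm:main}
For every $(C/S,\ca L)$ and every $u\ge0$, the class $\Omega_r^{g+u}(\ca L)$ is eventually polynomial in $r$, with constant term $\DR(\ca L)[u]$.
\end{theorem}

\subsection{Pixton's class}
Write $\xi=c_1(\ca L)$. Following \cite{HMPPS}, we present Pixton's class as
\[
P(\ca L)=\exp\big(-\tfrac12\pi_*\xi^2\big)\cdot\Phi\big\langle\exp\tfrac12Q_w\big\rangle,
\qquad Q_w=\sum_{e=\{h,h'\}}w(h)w(h')\,\ell_e,
\]
and we write $P^d(\ca L)$ for its part of degree $d$. The following consequence of Riemann--Roch goes back to \cite{JPPZ1,JPPZ2}; the proof is recalled in \S\ref{sec:GRR}.

\begin{proposition}\label{prop:pixton}
The class $r^{d-g}\,\Omega^d_r(\ca L)$ is eventually polynomial in $r$, with constant term $P^d(\ca L)$.
\end{proposition}

\section{Invariance properties}

\subsection{Invariance I: Contracting rational curves}
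The first invariance is a special case of one in \cite{CH}.

\begin{lemma}\label{lem:contract}
Let $f\colon\wh C\to C$ be a map of prestable curves over a smooth stack $X$ which contracts trees of rational curves. Suppose that, at each point, the smoothing parameters of the nodes of $\wh C$ are part of a coordinate system. Then $\Omega^d_r(f^*\ca L)=\Omega^d_r(\ca L)$.
\end{lemma}

\begin{proof}
Let $\wh{\ca C}\to X[r]$ be the twisted curve of $\wh C$. If $xy=t$ is a node of $C$, then $x$, $y$ and $t$ pull back to monomials in the boundary branches of $\wh C$ and $X$, up to units. Their divisors therefore have canonical $r$th roots on $\wh{\ca C}$ and $X[r]$. So $C$ acquires a twisted structure $\ca C\to X[r]$, and $f$ lifts to $\wh{\ca C}\to\ca C$. The lift is a proper birational map of stacks with toric singularities, hence $Rf_*\ca O=\ca O$.

The stack of roots of $\ca L$ on $\ca C/X[r]$ maps properly and birationally to both of the stacks of roots in the statement. By the projection formula, the two complexes $R\pi_*\ca L^{1/r}$ pull back to the same complex on it.
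\end{proof}

\subsection{Invariance II: Quasi-stable twisting}\label{sec:twist}
Here $S=\PIC_{g,1}$, and $v_0$ denotes the vertex carrying the marking $x$. A divisor $D$ of degree $0$ on a graph is \emph{quasi-stable} if
\begin{equation}\label{eq:qs}
\sum_{v\in A}D(v)\le\tfrac12|\partial A|
\end{equation}
for every non-empty set of vertices $A$, with strict inequality when $v_0\notin A$. Here $\partial A$ is the set of edges joining $A$ to its complement.

We use the following theorem of Abreu and Pacini (\cite{AP20} and \cite[\S\S2--3]{AP21}, with the zero polarisation). For each metric on $\Gamma$ there is a unique continuous piecewise linear function $\beta$, with integer slopes and $\beta(v_0)=0$, such that
\[
\wt\delta=\delta+\dv\beta
\]
is quasi-stable on the graph $\wt\Gamma$ obtained by adding the break points of $\beta$ as vertices. Each edge has at most one break point, where the slope changes by one, and the unbroken edges connect all the vertices of $\Gamma$. The combinatorial type of $\beta$ defines a finite subdivision of $\sigma_\Gamma$, compatible with edge contractions.

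On each cone of this subdivision, the values of $\beta$ and the edge lengths of $\wt\Gamma$ are thus integral linear functions. Choose a compatible unimodular refinement, and let $\rho\colon\wt S\to S$ be the associated modification. Over $\wt S$ we obtain a curve $\wt C\to C$ with dual graphs $\wt\Gamma$, and on it a line bundle $\wt{\ca L}=\ca L(\beta)$ of multidegree $\wt\delta$.

\begin{proposition}\label{prop:twist}
We have $\rho_*P(\wt{\ca L})=P(\ca L)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the class of the twist.}
Let $b(h)$ be the outgoing slope of $\beta$ along a half-edge $h$ of $\wt\Gamma$. Extend $\delta$ by zero to $\wt\Gamma$. The weightings of $(\Gamma,\delta)$ are then the same as those of $(\wt\Gamma,\delta)$, with the same $Q_w$, and $w\mapsto\wt w\equiv w+b$ is a bijection onto the weightings of $(\wt\Gamma,\wt\delta)$.

Put $\wt\xi=c_1(\wt{\ca L})$. Intersecting the vertical divisor of $\beta$ with $\xi+\wt\xi$ gives
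\[
\pi_*\wt\xi^2-\pi_*\xi^2=\Phi\Big(\sum_v\beta(v)(\delta+\wt\delta)(v)\Big).
\]
Hence $P(\wt{\ca L})=\exp(-\frac12\pi_*\xi^2)\cdot\Phi\langle\exp\frac12\wt Q_w\rangle$, where
\[
\wt Q_w=\sum_{e=\{h,h'\}\in E(\wt\Gamma)}\wt w(h)\wt w(h')\,\ell_e-\sum_{v\in V(\wt\Gamma)}\beta(v)(\delta+\wt\delta)(v).
\]
So it suffices to prove, for each $\Gamma$ and $d$, that
\begin{equation}\label{eq:difference}
r^{-h^1(\Gamma)}\sum_w\big(\rho_*\wt Q_w^{\,d}-Q_w^d\big)\in\bb Q[\ell_e:e\in E(\Gamma)]
\end{equation}
has constant term zero. This expression is eventually polynomial in $r$, by Lemma \ref{lem:weights}(1) for $\Gamma$ and the graphs $\wt\Gamma$. It is therefore enough to show that its coefficients are integers divisible by $r$ whenever $r$ is a large prime.

\textbf{Step 2: a congruence.}
Modulo $r$ we have $(\delta+\wt\delta)(v)\equiv\sum_{h\text{ at }v}(2w(h)+b(h))$. The summand changes sign when $h$ is replaced by $h'$, while $\beta$ increases by $b(h)\ell_e$ from the vertex of $h$ to that of $h'$. Collecting terms by edges gives
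\[
\wt Q_w\equiv\sum_e\Big(-\big(w(h)+b(h)\big)^2+b(h)\big(2w(h)+b(h)\big)\Big)\ell_e
=-\sum_ew(h)^2\ell_e\equiv Q_w.
\]
Thus $\wt Q_w=Q_w+r\mu_w$, for an integral piecewise linear function $\mu_w$ on $\sigma_\Gamma$. Edges of length zero do not contribute to $Q_w$ or $\wt Q_w$, so $\mu_w$ is continuous, and its restriction to a face $\sigma_{\Gamma_I}$ depends only on $w|_I$. If $\Gamma_I$ has a single vertex then this restriction vanishes, since there $\delta=0$ and $\beta=0$.

\textbf{Step 3: divisibility.}
By (P1), the expression \eqref{eq:difference} equals
\[
\sum_{k=1}^d\binom dk\,r^{k-h^1(\Gamma)}\sum_wQ_w^{d-k}\,\rho_*(\mu_w^k).
\]
Fix $k$ and a monomial of degree $k$ in the $\ell_e$, and let $I$ be the set of edges which occur in it. By (P2) and (P3), the coefficient $c(w)$ of this monomial in $\rho_*(\mu_w^k)$ is an integer depending only on $w|_I$, and it vanishes if $\Gamma_I$ has one vertex. We may therefore assume that
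\[
h^1(\Gamma_I)\le|I|-1\le k-1.
\]
Now fix $w|_I$. Its extensions are the weightings of the graph $\Gamma\setminus I$, obtained by deleting the edges in $I$, for a suitable degree function. Let $r>2d+1$ be prime. By Lemma \ref{lem:weights}(2), the sum of $c(w)Q_w^{d-k}$ over these extensions is divisible by $r$ to the power
\[
h^1(\Gamma\setminus I)=h^1(\Gamma)-h^1(\Gamma_I)\ge h^1(\Gamma)-k+1.
\]
After multiplication by $r^{k-h^1(\Gamma)}$ it is still divisible by $r$.
\end{proof}

\subsection{Invariance III: Gluing a rational curve}\label{sec:glue}
Let $\PIC_g^{(n)}$ parametrise a pair $(C,\ca L)$ together with $n$ points of $C$, where rational bubbles are inserted when the points meet one another or a node. Thus it carries an $n$-marked prestable curve $(C^+,x_1,\dots,x_n)$, with a stable map $C^+\to C$ which contracts trees of rational curves. We write $\ca L$ also for the pullbacks of $\ca L$.

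This stack is obtained by iterating Knudsen's construction: $\PIC_g^{(n+1)}$ is the curve $C^+$ over $\PIC_g^{(n)}$. In particular $\PIC_g^{(n)}\to\PIC_g$ is proper and flat. The map $\PIC_g^{(n)}\to\PIC_{g,n}$ given by $(C^+,x_i,\ca L)$ is \'etale; see \cite{Knu,Beh}.

Let $S=S_n\subseteq\PIC_g^{(n)}$ be the open substack where the evaluation map
\begin{equation}\label{eq:ev}
H^0(C,\ca L)=H^0(C^+,\ca L)\longrightarrow\bigoplus_{i=1}^n\ca L|_{x_i}
\end{equation}
is injective. Put $\ca V=\bigoplus x_i^*\ca L$, let $q\colon X=\bb P(\ca V)\to S$ be its bundle of lines, and let $\zeta=c_1(\ca O(1))$. Write $z_i\colon\ca O(-1)\to x_i^*\ca L$ for the coordinates.

We use the $z_i$ as gluing data, as in the classical description of compactified Jacobians \cite{OS}. Let $\wh C$ be the blowup of $C^+\times_SX$ along the disjoint loci $x_i(\{z_i=0\})$. Write $\Delta$ for the exceptional divisor, $\wh x_i$ for the strict transforms of the sections, and $\wh{\ca L}=\ca L(-\Delta)$. Then $z_i$ induces an isomorphism $\ca O(-1)\cong\wh x_i^*\wh{\ca L}$.

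Glue $R=\bb P^1\times X$ to $\wh C$ by identifying $n$ disjoint constant sections with the $\wh x_i$. Use the isomorphisms just found to glue $\wh{\ca L}$ to the pullback of $\ca O_X(-1)$ on $R$. We obtain over $X$ a prestable curve and a line bundle of degree $0$,
\[
C'=\wh C\cup R\quad\text{of genus }g'=g+n-1,\qquad\ca L'.
\]
In a fibre, $R$ meets $C^+$ at $x_i$ if $z_i\ne0$. If $z_i=0$, it is joined to $x_i$ by a rational bridge on which $\ca L'$ has degree $1$.

\begin{lemma}\label{lem:sections}
Let $s'$ be a non-zero section of $\ca L'$ on a geometric fibre, and $s$ the section of $\ca L$ which it induces on $C^+$. Then $s'$ is nowhere zero on $R$, and $[z_1:\dots:z_n]=[s(x_1):\dots:s(x_n)]$.
\end{lemma}

\begin{proof}
On $R$ the section $s'$ is a constant $c$, and $s(x_i)=cz_i$ for all $i$. If $c=0$ then $s=0$, because \eqref{eq:ev} is injective. Then $s'$ has two zeros on each bridge, so $s'=0$.
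\end{proof}

\begin{proposition}\label{prop:glue}
For $0\le u<n$ and every $r\ge1$ we have, on $S$,
\begin{align}
q_*\big(\zeta^u\cdot\DR(\ca L')\big)&=\DR(\ca L)[u],\label{eq:glueDR}\\
q_*\big(\zeta^u\cdot\Omega_r^{g'}(\ca L')\big)&=\Omega_r^{g+u}(\ca L).\label{eq:glueOmega}
\end{align}
The classes on the right are those of the original family $(C,\ca L)$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:glueDR}]
Let $Z=\logDRL\times_{\PIC_g}S$. Since $S\to\PIC_g$ is flat, $\DR(\ca L)[u]$ is the pushforward of $\eta^u\cap[Z]$, and by (D1) the locus where $C^+$ is smooth is dense in $Z$. Evaluating $\pi^*\ca H^\vee\to\ca L$ at the $x_i$ makes $\ca H^\vee$ a subbundle of $\ca V$. This defines a proper map $\iota\colon Z\to X$ with $\iota^*\zeta=\eta$. So it suffices to show that $\DR(\ca L')=\iota_*[Z]$.

The class $\DR(\ca L')$ is represented by a cycle of codimension $g'$ supported on the preimage $Y\subseteq X$ of $\bar e\subseteq\PIC_{g'}$. At a point of $Y$ let $s'$ be the section of $\ca L'$ given by (D2), and let $s$ be as in Lemma \ref{lem:sections}.

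If $C^+$ is smooth then $s$ trivialises $\ca L$. Hence all $z_i$ are non-zero, and $\ca L'$ has multidegree zero. Over this locus $Y$ is therefore defined, as a substack, by the condition that $\ca L'$ be a pullback from the base. Equivalently, $\ca L$ is a pullback from the base and $\ca O(-1)$ is the image of $\pi_*\ca L$ in $\ca V$. So over this locus $\iota$ is an isomorphism onto $Y$, which is smooth of codimension $g'$.

It remains to show that $Y$ has codimension greater than $g'$ in $X$ over each stratum where $C^+$ has a dual graph $\Gamma=(V,E)$ with $E\ne\emptyset$. The stratum has codimension $|E|$. If $|V|=1$ then $s$ trivialises $\ca L$, which imposes $g$ further conditions, and $[z]$ is determined. The codimension is then at least $|E|+g+n-1>g'$.

Suppose that $|V|\ge2$. By (D2), on each normalised component of $C^+$ the bundle $\ca L$ is given by a divisor supported at nodes and markings. Each choice of such divisors imposes $\sum g(v)$ conditions. On each component, $s$ either is zero or vanishes only at nodes and markings, so up to finitely many choices it is determined by a scalar. For two adjacent components, either $s$ is zero on one of them, or it is non-zero at a node joining them and one scalar determines the other. Hence $[z]$ depends on at most $|V|-2$ parameters, and the codimension is at least
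\[
|E|+\sum_vg(v)+(n-1)-(|V|-2)=g'+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:glueOmega}]
Let $\ca F'$ be the universal $r$th root of $\ca L'$. Its weights at the $n$ nodes on $R$ are locally constant on the stack of roots. Suppose that one of them is non-zero. Then any section of $\ca F'$ on a fibre vanishes at that node, so its $r$th power is zero by Lemma \ref{lem:sections}. Thus $-R\pi_*\ca F'$ is the class of a vector bundle of rank $g'-1$, and its $c_{g'}$ vanishes.

We may therefore assume that these $n$ weights are zero. Then $\ca F'$ is glued from a root $\wh{\ca F}$ of $\wh{\ca L}$ and a root $\ca N$ of $\ca O_X(-1)$, along $n$ isomorphisms of roots $\ca N\cong\wh x_i^*\wh{\ca F}$. The first isomorphism determines $\ca N$, and there are $r$ choices for each of the others. So this part of the stack has degree $r^{n-1}$ over the stack of roots of $\wh{\ca L}$.

On the twisted curve of $\wh C$ the boundary divisor $\Delta$ has an $r$th root $\frac1r\Delta$. Setting $\ca F=\wh{\ca F}(\frac1r\Delta)$ identifies the roots of $\wh{\ca L}$ with the roots of $\ca L$ on $\wh C$. Put $D=\sum\wh x_i$. The kernel of $\ca F'\to\ca F'|_R$ is $\ca F(-D-\frac1r\Delta)$. It has the same derived pushforward as $\ca F(-D)$, because $\ca F(-D)$ restricts to $\ca O(-\wh x_i)$ on each exceptional rational curve, and so has no cohomology there. In $K$-theory we find
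\[
R\pi_*\ca F'=R\pi_*\ca F-\sum_i\wh x_i^*\ca F+\ca N.
\]
Here $c_1(\wh x_i^*\ca F)=c_1(x_i^*\ca L)/r$ and $c_1(\ca N)=-\zeta/r$. Take Chern classes, push forward, and apply Lemma \ref{lem:contract} to $\wh C\to C\times_SX$. The term involving $c_d(-R\pi_*\ca F)$ carries the factor $r\cdot r^{n-1}\cdot r^{-(g'-d)}=r^{d-g+1}$, so
\[
\Omega_r^{g'}(\ca L')=\sum_dq^*\Omega_r^d(\ca L)\cdot\left[\frac{q^*c(\ca V)}{1-\zeta}\right]_{g'-d}.
\]
Since $u<n$, the class $q_*(\zeta^u/(1-\zeta))$ is the total Segre class $c(\ca V)^{-1}$. After multiplying by $\zeta^u$ and applying $q_*$, only the term with $g'-d+u=n-1$ survives, and it gives $\Omega_r^{g+u}(\ca L)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The case \texorpdfstring{$u=0$}{u=0} for marked curves}

\begin{proposition}\label{prop:zero}
On $\PIC_{g,1}$ the class $\Omega_r^g(\ca L)$ is eventually polynomial, with constant term $\DR(\ca L)$.
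\end{proposition}

\begin{proof}
Keep the notation of \S\ref{sec:twist}, and let $W\subseteq\wt S$ be the closure of the locus of smooth curves with trivial line bundle. We claim that
\begin{equation}\label{eq:euler}
\Omega_r^g(\wt{\ca L})=[W]\qquad\text{for every }r\ge1.
\end{equation}
Granting this, Propositions \ref{prop:pixton} and \ref{prop:twist} give polynomiality and
\[
[\Omega_r^g(\ca L)]_{r=0}=P^g(\ca L)=\rho_*P^g(\wt{\ca L})=\rho_*[W]=[\bar e]=\DR(\ca L).
\]

We prove \eqref{eq:euler} by the argument of \cite[\S4]{CH}. Take a non-zero section of $\wt{\ca L}$ on a fibre, and let $A$ be the set of components on which it is not identically zero. It vanishes at the nodes in $\partial A$, so $\wt{\ca L}$ has degree at least $|\partial A|$ on $A$. By \eqref{eq:qs}, $\partial A$ is empty. As the total degree is $0$, the section vanishes nowhere. Taking $r$th powers, the same holds for non-zero sections of $\ca F=\wt{\ca L}^{1/r}$.

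It follows that $\ca E=R^1\pi_*\ca F(-x)$ is a vector bundle of rank $g$, and that $R\pi_*\ca F=[x^*\ca F\to\ca E]$. The zero scheme $W_r$ of this map is the locus where $\ca F$ is a pullback from the base. So
\[
c_g(-R\pi_*\ca F)=c_g(\ca E\otimes x^*\ca F^\vee)
\]
is the Euler class of a bundle with a section vanishing along $W_r$.

Locally $\rho$ is the base change of a modification of the stack of curves, over which $\wt C$ and $\ca O(\beta)$ are already defined. Over a point of this modification $\ca L$ moves in a Picard scheme of dimension $g$, and at most one $\ca L$ makes $\wt{\ca L}$ trivial. The part of $W_r$ over the boundary therefore has codimension greater than $g$, and does not contribute. Over smooth curves $W_r$ is reduced, being the $\mu_r$-gerbe of roots of $x^*\ca L$ over $W$. Hence the Euler class pushes forward to $\frac1r[W]$, which proves \eqref{eq:euler}.
\end{proof}

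\subsection{The general case}
We need a supply of points, in the spirit of the `enough sections' lemma of \cite{BHPSS}.

\begin{lemma}\label{lem:points}
Let $T\to\PIC_g$ be a map from an integral test scheme. For all large $n$ there is a proper surjection of schemes $T'\to T$ such that $T'\to\PIC_g$ lifts to $S_n$.
\end{lemma}

\begin{proof}
\'Etale locally on $T$ we can choose finitely many sections of $C$ such that no non-zero section of $\ca L$ on a fibre vanishes at all of them. Indeed, this can be arranged on one fibre, and it is an open condition. Cover $T$ by finitely many such affine \'etale neighbourhoods.

After normalising $T$ in a large finite Galois extension of its function field, these neighbourhoods become disjoint unions of Zariski open sets. We then have finitely many rational sections of $C$, and at each point those which are defined there suffice. Passing to the closure of their common graph makes them all regular, and by repeating them we may increase their number $n$.

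The map from $\PIC_g^{(n)}$ to the $n$th fibre power of the universal curve is proper and surjective. Its base change to $T$ therefore gives the required cover, after an application of Chow's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat families over integral test schemes. Pullback along a proper surjection is injective on rational operational Chow rings, so it detects both polynomiality and the constant term. By Lemma \ref{lem:points} we may thus work on $S_n$ with $n>u$.

The curve $C'$ of \S\ref{sec:glue} has a marking, given by one more constant section of $R$. By Proposition \ref{prop:zero} in genus $g'$, the class $\Omega_r^{g'}(\ca L')$ is eventually polynomial with constant term $\DR(\ca L')$. Multiply by $\zeta^u$, push forward along $q$, and apply Proposition \ref{prop:glue}.
\end{proof}

\section{Weightings and Riemann--Roch}

The arguments of this section follow \cite{JPPZ1,JPPZ2}, and are independent of the previous two sections.

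\subsection{Proof of Lemma \ref{lem:weights}(2)}\label{sec:weights}
We may assume that $f=\prod_ew(h)^{a_e}w(h')^{b_e}$ is a monomial, that $G=(V,E)$ is connected, and that $r$ divides $\sum\delta(v)$, since otherwise there are no weightings. The condition at one vertex $v_0$ is then redundant. Imposing the others by characters gives
\[
\sum_wf(w)=r^{1-|V|}\sum_\chi\prod_v\chi(v)^{-\delta(v)}\prod_{e}\ \sum_{j=0}^{r-1}j^{a_e}(-j\bmod r)^{b_e}\chi_e^j.
\]
Here $\chi$ runs over the maps $V\to\mu_r$ with $\chi(v_0)=1$, and $\chi_e$ is the ratio of its values at the vertices of $h$ and $h'$.

Normalise the $r$-adic valuation on $\bb Q(\mu_r)$ so that $r$ has valuation $1$. Then $\chi_e-1$ has valuation at least $1/(r-1)$. Modulo $r$ we have $\sum_jt^j\equiv(t-1)^{r-1}$, and applying $(t\,d/dt)^c$ shows that $\sum_jj^ct^j$ is divisible by $(t-1)^{r-1-c}$ modulo $r$. So the factor for $e$ has valuation at least $1-(a_e+b_e)/(r-1)$. The whole sum has valuation at least
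\[
1-|V|+|E|-\frac{\deg f}{r-1}>h^1(G)-1.
\]
As it is an integer, it is divisible by $r^{h^1(G)}$.\qed

\subsection{Proof of Proposition \ref{prop:pixton}}\label{sec:GRR}
We work on $\PIC_g$. The preimage under $\epsilon$ of the stratum of $\Gamma$ splits according to the weighting. For a decorated stratum class $\gamma=j_{\Gamma*}\alpha$ this gives
\[
\epsilon^*\gamma=\sum_w[\gamma]_w,\qquad\epsilon_*[\gamma]_w=r^{2g-1-h^1(\Gamma)}\gamma.
\]
Write $K=c_1(\omega_\pi)$, write $\xi_e$ for the restriction of $\xi$ to the node $e$, and let $B_a$ be the Bernoulli polynomials. Chiodo's Riemann--Roch computation \cite{Ch2}, carried out for the universal line bundle in \cite[\S2]{JPPZ2}, reads
\begin{multline}\label{eq:GRR}
\ch(R\pi_*\ca L^{1/r})=\epsilon^*\pi_*\Big(e^{\xi/r}\frac K{e^K-1}\Big)\\
+\sum_{\Gamma,w}\ \sum_{a\ge2}\frac{B_a(w(h)/r)}{a!\,|\Aut\Gamma|}
\left[j_{\Gamma*}\Big(e^{\xi_e/r}\,\frac{\psi_h^{a-1}-(-\psi_{h'})^{a-1}}{\psi_h+\psi_{h'}}\Big)\right]_w,
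\end{multline}
where $\Gamma$ runs over the graphs with a single edge $e=\{h,h'\}$.

Let $\ca A$ be the $\bb Q[r]$-span of the sequences $\sum_wf(w)[\gamma]_w$, with $f$ a polynomial and $\gamma$ a decorated stratum class. This is a ring. Indeed, the usual product rule writes $\gamma\gamma'$ as a sum of decorated strata $\gamma''$, on graphs which contract to both given graphs. Since $\epsilon$ is flat, $[\gamma]_w[\gamma']_{w'}$ is the sum of the $[\gamma'']_{w''}$ over the weightings $w''$ inducing $w$ and $w'$. By Lemma \ref{lem:weights}(1), the operator $r^{1-2g}\epsilon_*$ takes $\ca A$ to eventually polynomial sequences, and $r\ca A$ to those without constant term.

Formula \eqref{eq:GRR} shows that $r^{m+1}\ch_m\in\ca A$, so $r^{2m}\ch_m\in r\ca A$ for $m\ge2$. As $r^2B_2(w(h)/r)=-w(h)w(h')+r^2/6$, it also shows that
\[
-2r^2\ch_1\equiv Q-\epsilon^*\pi_*\xi^2\pmod{r\ca A},\qquad
Q=\sum_{\Gamma,w}\frac{w(h)w(h')}{|\Aut\Gamma|}[j_{\Gamma*}1]_w.
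\]
From $c(-R\pi_*\ca L^{1/r})=\exp\sum_{m\ge1}(-1)^m(m-1)!\ch_m$ we obtain
\[
r^{2d}c_d(-R\pi_*\ca L^{1/r})\equiv\frac{(Q-\epsilon^*\pi_*\xi^2)^d}{2^d\,d!}\pmod{r\ca A}.
\]
Now apply $r^{1-2g}\epsilon_*$. The left side becomes $r^{d-g}\Omega^d_r(\ca L)$. Expanding the powers of the boundary divisor $Q$ into strata and comparing with \eqref{eq:Phi} gives
\[
r^{1-2g}\epsilon_*Q^k=\Phi\Big(r^{-h^1(\Gamma)}\sum_wQ_w^k\Big).
\]
So the right side has constant term $P^d(\ca L)$.\qed

\begin{remark}
Formula \eqref{eq:GRR} is also derived in \cite{CH}, and it can be read off from To\"en's Riemann--Roch theorem \cite{Toe}. Put $y=\psi_h/r$ and $y'=\psi_{h'}/r$. An element $\theta\in\mu_r$ of the stabiliser of a node contributes
\[
\frac{\theta^{-w(h)}e^{\xi_e/r}}{y+y'}\Big(\frac1{\theta e^y-1}+\frac1{\theta^{-1}e^{y'}-1}+1\Big),
\]
with the poles $1/y+1/y'$ removed from the bracket when $\theta=1$. The Bernoulli polynomials appear on averaging over $\theta$, through the identity $\frac1r\sum_\theta\theta^{-w}/(\theta e^y-1)=e^{wy}/(e^{ry}-1)$.
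\end{remark}

\end{document}
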